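\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbA}{\mathbb A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\ba}{\mathbf a}
\newcommand{\Bru}{\mathrm{Bru}}
\newcommand{\Gal}{\mathrm{Gal}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Classifying dihedral polynomials of arbitrary degree \\ by weak Mordell-Weil groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend the classification of Brumer's quintic polynomials by weak Mordell-Weil groups to every degree $n\ge4$, using explicit hyperelliptic Jacobians whose Kummer theory yields all dihedral extensions of degree $2n$.
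Elliptic curves suffice for this purpose if and only if $n\le6$, which answers a question of Kida, Rikuna, and Sato.
For prime $n$, the dimension of our Jacobians is optimal up to a factor $O(\log\log n)$.
\end{abstract}

\section{Introduction}

Let $\cD_n$ be the dihedral group of order $2n$.
Every $\cD_5$-extension of $\bbQ$ is the splitting field of Brumer's polynomial
\[
\Bru(a,b;X):=X^5+(a-3)X^4-(a-b-3)X^3+(a^2-a-2b-1)X^2+bX+a
\]
for suitable $a,b\in\bbQ$ (see \cite[Theorem 2.3.5]{JLY}), and one wants to know which parameters lead to which field.
Lecacheux~\cite{Lec} derived this polynomial from a $5$-isogeny.
Kida, Rikuna, and Sato~\cite{KRS} attached to $(a,b)$ a $5$-isogeny $\phi^\ast:E^\ast_{a,b}\to E_{a,b}$ of elliptic curves, and to a point $P\in E_{a,b}(\bbQ)$ a polynomial $\Bru(P;X)=\Bru(a,\beta;X)$ with the same first parameter.
Their main result is the following.

\begin{theorem}[Kida, Rikuna, and Sato]\label{theorem:KRS}
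The polynomial $\Bru(P;X)$ is irreducible over $\bbQ$ exactly when $P$ is nonzero in $E_{a,b}(\bbQ)/\phi^\ast(E^\ast_{a,b}(\bbQ))$.
The splitting fields of these irreducible polynomials correspond bijectively to the subgroups of order $5$ of this quotient.
\end{theorem}

They also treated cubic polynomials.
Later, Hoshi and Miyake~\cite{HM} compared the splitting fields of solvable generic quintics by resolvents, and Hoshi and Koshiba~\cite{HK} carried Theorem~\ref{theorem:KRS} over to quintics whose Galois group is the Frobenius group of order $20$.
The value of such a theorem lies in the fact that every extension with the given group occurs in the family.
Beyond degree $5$ this is the difficulty.
At the end of~\cite{KRS}, a septic polynomial is built from a $7$-isogeny of elliptic curves, and it is left open whether it is generic and whether it gives all $\cD_7$-extensions of $\bbQ$.

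In this paper, we construct such a theory for every $n\ge4$, over every infinite field of characteristic different from $2$.
The elliptic curves are replaced by Jacobians of genus $(n-3)/2$ for odd $n$ and $\lfloor n/4\rfloor$ for even $n$.
We prove that \emph{every} $\cD_n$-extension occurs (Theorem~\ref{theorem:main}), and we list all polynomials of the family with a prescribed splitting field, with no parameter held fixed (Theorem~\ref{theorem:all}).
We then show that the growth of the genus is unavoidable (Theorem~\ref{theorem:lower}).
In particular, both septic questions have a negative answer (Corollary~\ref{corollary:septic}).

The geometric tools come from integrable systems.
The continued fraction recursion \eqref{equation:UV}, and its meaning as a translation on a Jacobian, appear in another normalization in Hone, Roberts, and Vanhaecke~\cite{HRV}.
For the periodic Volterra lattice, Fernandes and Vanhaecke~\cite{FV} observed in the case of period $5$ that the cyclic shift is a translation of order $5$.
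Our variety for odd $n$ is the space of Coxeter's friezes~\cite[\S1.8]{MG}, whose integrability is studied in~\cite{AFIT}.
For even $n$ we use a Darboux transformation, as in the dressing chain of Veselov and Shabat~\cite{VS}.

\section{Hyperelliptic curves associated with dihedral polynomials}

Let $K$ be an infinite field of characteristic different from $2$, with separable closure $K^s$ and absolute Galois group $G_K$.
Fix $n\ge4$, and regard $\cD_n$ as the group of permutations $i\mapsto\pm i+j$ of $\bbZ/n\bbZ$.
The sign $\pm$ defines the \emph{sign character} of $\cD_n$.
Put
\[
g=g_n:=\begin{cases}(n-3)/2&\text{if $n$ is odd},\\ \lfloor n/4\rfloor&\text{if $n$ is even}.\end{cases}
\]
For even $n$ we always write $n=2m$, so that $m=2g$ or $m=2g+1$.

For a parameter $\ba=(a_0,\dots,a_{g-1})$, put $R:=\sum a_jx^j$ and define polynomials $A,B,\nu$ in $x$ by the following table.
\[
\begin{array}{c|c|c|c|c}
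 & e & A & B & \nu\\ \hline
n\text{ odd} & & 1-\frac n2(x+1)+(x+1)^2R & x+1 & (-x)^n\\
m\text{ even} & -1 & (x-e)R & 1 & (e-x)(-x)^m\\
m\text{ odd} & 2a_{g-1}-1 & (x-e)(x^g+R) & 1 & (e-x)(-x)^m
\end{array}
\]
The entries of $\ba$ are polynomials in the coefficients of $A$; in the last row, note that the coefficient of $x^g$ in $A$ is $1-a_{g-1}$.
In each case
\[
f:=(A^2-\nu)/B^2
\]
is a monic polynomial of degree $2g+1$, and $f(0)=y_0^2$ with $y_0:=A(0)$.
We call $\ba$ \emph{nonsingular} if $y_0\ne0$ and $f$ has no multiple root.
Then $y^2=f(x)$ is a curve of genus $g$ with one point $\infty$ at infinity.
Let $J_\ba$ be its Jacobian, and put
\[
t:=(0,y_0),\qquad T:=[t-\infty]\in J_\ba.
\]
Norm equations like $A^2-B^2f=\nu$ are a classical source of torsion points (see, for example,~\cite{Flynn}), and $T$ has order $n$ by Lemma~\ref{lemma:order} below.
Let
\[
\psi:J_\ba\longrightarrow J'_\ba:=J_\ba/\langle T\rangle
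\]
be the quotient isogeny.

Let $\Theta\subset J_\ba$ consist of the classes $[D-(g-1)\infty]$ with $D$ effective of degree $g-1$.
By \cite[Chapter IIIa]{Mumford}, the variety $J_\ba\setminus\Theta$ parametrizes the pairs $(U,V\bmod U)$ with $U$ monic of degree $g$ and $U\mid f-V^2$.
Such a pair represents $[D-g\infty]$, where $D$ is defined by $U(x)=0$, $y=V(x)$, and its negative is $(U,-V)$.
We call $Q\in J_\ba$ \emph{regular} if $Q+iT\notin\Theta$ for all $i$.
The pair $(U,V)$ of a regular point has $U(0)\ne0$, since $Q\pm T\notin\Theta$.
We define
\[
h(Q):=2y_0/U(0),\qquad\text{so that}\qquad h(-Q)=h(Q).
\]

Now let $\ba\in K^g$ be nonsingular and $d\in K^\times$.
Put $k:=K(\sqrt d)$, and let $\chi:G_K\to\{\pm1\}$ be its character, which may be trivial.
We identify the rational points of the quadratic twist of $J_\ba$ by $d$ with
\[
J_{\ba,d}(K):=\{Q\in J_\ba(K^s)\mid\sigma Q=\chi(\sigma)Q\text{ for all }\sigma\in G_K\},
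\]
and similarly for $J'_{\ba,d}(K)$.
For $P\in J'_{\ba,d}(K)$, put $L_P:=k(\psi^{-1}(P))$.
If the points above $P$ are regular, we define \emph{Brumer's polynomial of degree $n$} by
\[
\Bru_n(P;X):=\prod_{\psi(Q)=P}\bigl(X-h(Q)\bigr)\in K[X].
\]
We call $P$ \emph{admissible} if this polynomial is defined and separable.
Finally, put
\[
W_{\ba,d}:=J'_{\ba,d}(K)\big/\bigl(J'_{\ba,d}(K)\cap\psi(J_\ba(k))\bigr).
\]
For odd $n$ this is the weak Mordell-Weil group $J'_{\ba,d}(K)/\psi(J_{\ba,d}(K))$, and for even $n$ it is the quotient of that group by a subgroup of order at most $2$.
Indeed, suppose that $k\ne K$ and $P=\psi(Q)$ with $Q\in J_\ba(k)$.
The trace of $Q$ to $K$ lies in $\langle T\rangle$, and it lies in $\langle2T\rangle$ exactly when $P\in\psi(J_{\ba,d}(K))$.
In particular, $W_{\ba,d}$ is finite if $K$ is a number field.

Here is the main theorem.

\begin{theorem}\label{theorem:main}
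Let $n\ge4$ and $d\in K^\times$.
\begin{enumerate}
\item Let $\ba\in K^g$ be nonsingular, and let $P\in J'_{\ba,d}(K)$ be admissible, of order $r$ in $W_{\ba,d}$.
Then the splitting field of $\Bru_n(P;X)$ over $K$ is $L_P$, and all its irreducible factors over $k$ have degree $r$.
It has a root in $K$ if and only if $P\in\psi(J_{\ba,d}(K))$.
\item For nonsingular $\ba\in K^g$, the map $\langle P\rangle\mapsto L_P$ is a bijection from the set of cyclic subgroups of $W_{\ba,d}$ onto $\{L_P\mid P\in J'_{\ba,d}(K)\}$.
A subgroup of order $r$ gives a cyclic extension of $k$ of degree $r$.
\item Let $L/K$ be any Galois extension admitting an embedding $\Gal(L/K)\to\cD_n$ with sign character $\chi$.
Then $L$ is the splitting field of $\Bru_n(P;X)$ for some nonsingular $\ba\in K^g$ and some admissible $P\in J'_{\ba,d}(K)$.
The parameters $\ba$ that occur are Zariski dense in $\bbA^g$.
\end{enumerate}
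\end{theorem}

For $n=5$ and $K=\bbQ$, the first two assertions give Theorem~\ref{theorem:KRS} (see Example~\ref{example:quintic}).
They follow from the Kummer sequence, as in~\cite{KRS}.
The substance lies in the third, which we deduce from an explicit parametrization.

Let $\theta=(\theta_i)_{i\in\bbZ/n\bbZ}$.
For odd $n$, put
\begin{equation}\label{equation:odd}
h_i:=(\theta_{i+1}-\theta_{i-1})\prod_{j=1}^{n-2}(\theta_{i+j+1}-\theta_{i+j})^{(-1)^j}.
\end{equation}
For even $n$, put $\beta_i:=\theta_i/\theta_{i+m}$ and
\begin{equation}\label{equation:even}
\alpha_i:=\begin{cases}\beta_i&(m\text{ even}),\\ \beta_i\big/\sum_{j\equiv i\ (2)}\beta_j&(m\text{ odd}),\end{cases}
\qquad h_i:=\alpha_{i-1}+\alpha_{i+m}.
\end{equation}
Let $\Omega_0\subset\bbA^n$ be the open set where no denominator vanishes.
We write
\[
[p,q]:=\begin{pmatrix}p&x\\1&q\end{pmatrix}.
\]
We shall see that half the trace of
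\[
[h_n,0]\cdots[h_1,0]\quad(n\text{ odd}),\qquad[\alpha_m,-\alpha_0][h_m,0]\cdots[h_1,0]\quad(n\text{ even})
\]
is the polynomial $A$ of a parameter $\ba(\theta)$.
Let $\Omega\subset\Omega_0$ be the open set where $\ba(\theta)$ is nonsingular and the $h_i=h_i(\theta)$ are distinct.

\begin{theorem}\label{theorem:all}
The set $\Omega$ is not empty.
Let $L/K$ be a finite Galois extension.
As $\ba$, $d$, and the admissible point $P$ all vary, the polynomials $\Bru_n(P;X)$ with splitting field $L$ are exactly the polynomials
\[
\prod_{i\in\bbZ/n\bbZ}\bigl(X-h_i(\theta)\bigr),
\]
where $\theta\in\Omega(L)$ satisfies $\sigma\theta_i=\theta_{\rho(\sigma)i}$ for some embedding $\rho:\Gal(L/K)\to\cD_n$ and all $\sigma$ and $i$.
The corresponding parameter is $\ba(\theta)$.
\end{theorem}

If $\Gal(L/K)=\cD_n$, then $\theta$ is just the list of conjugates of an element in a subfield of degree $n$.
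For $n=5$ the $h_i$ are cross-ratios, and Theorem~\ref{theorem:all} is essentially the description of Brumer's polynomial by Hashimoto and Tsunogai~\cite{HT}.

To discuss optimality, we allow arbitrary abelian varieties.
For a $\cD_n$-extension $L/\bbQ$, let $k$ be the fixed field of the rotations.
We say that $L$ \emph{comes from} an abelian variety $Y$ over $k$ if $L=k(\psi^{-1}(P))$, where $\psi:Y\to Y'$ is the quotient by a point of order $n$ in $Y(k)$ and $P\in Y'(k)$.
Let $\gamma(n)$ be the least integer such that every $\cD_n$-extension of $\bbQ$ comes from an abelian variety of dimension at most $\gamma(n)$.
Theorem~\ref{theorem:main} gives $\gamma(n)\le g_n$.

\begin{theorem}\label{theorem:lower}
Let $n\ge4$.
\begin{enumerate}
\item We have $\gamma(n)=1$ if and only if $n\le6$.
Hence $\gamma(n)=g_n$ for $n=4,5,6,7,8,10$.
\item There is an absolute constant $c>0$ such that
\[
\frac{cp}{\log\log p}\le\gamma(p)\le\frac{p-3}{2}
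\]
for all primes $p\ge5$.
Moreover, $\limsup_p\gamma(p)/g_p\ge1/2$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorems~\ref{theorem:main} and~\ref{theorem:all}}

Until Galois actions enter, we work over $K^s$.
Indices lie in $\bbZ/n\bbZ$, and a bar denotes the hyperelliptic involution.

\begin{lemma}\label{lemma:order}
Nonsingular parameters exist, and for each of them $T$ has order $n$.
\end{lemma}

\begin{proof}
If $F,G$ are coprime polynomials and $G$ has a root of multiplicity $1$ or $2$, then $F+cG$ is separable for all but finitely many $c$.
Indeed, a multiple root is a zero of $F'G-FG'\ne0$, and it determines $c$.

For odd $n$, take $R=c$.
Then $A(-s^2)-s^n=(s-1)^2u(s)$, where $u=u_0+c(s+1)^2$ and $u_0(-1)=1/2$.
Moreover $f(-s^2)=u(s)u(-s)$, and a common root of the two factors forces $s=y_0=0$.
So a general $c$ gives a nonsingular parameter.

For even $m$, a general constant $R=c$ works, since $f=(x+1)(x^m+c^2(x+1))$.

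For odd $m$, fix a separable polynomial $S=x^g+s_1x^{g-1}+\cdots$ with $S(0)\ne0$.
Choose $c\ne0$ such that $(x-c)S^2-x^m$ is separable and $\lambda:=2s_1-c\ne0$.
Take $x^g+R:=\lambda^{-g}S(\lambda x)$.
Then $e=c/\lambda$, and $f=(x-e)\bigl((x-e)(x^g+R)^2-x^m\bigr)$ is separable with $f(0)\neq0$.

Now let $\ba$ be nonsingular.
The function $w:=A+By$ has norm $\nu$, and $w(t)=2y_0\ne0$.
Hence
\begin{equation}\label{equation:divw}
\dv w=\begin{cases}n\bar t-n\infty&(n\text{ odd}),\\ m\bar t+(e,0)-(m+1)\infty&(n\text{ even}).\end{cases}
\end{equation}
Thus $nT=0$, and $mT=[(e,0)-\infty]\ne0$ for even $n$.
A function whose only pole is at $\infty$, of order at most $2g$, is a polynomial in $x$, so it cannot vanish at $t$ without vanishing at $\bar t$.
Therefore the order of $T$ exceeds $2g$, and it must be $n$.
\end{proof}

We need the degrees of the entries of a product $[p_r,q_r]\cdots[p_1,q_1]$.
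Put $S:=[0,0]$, so that $S^2=xI$ and $\mathrm{diag}(p,q)S=S\,\mathrm{diag}(q,p)$.
The product equals $\sum_{j=0}^rS^{r-j}\Delta_j$ with constant diagonal matrices $\Delta_j$, where $\Delta_0=I$ and the upper left entry of $\Delta_1$ is $p_1+q_2+p_3+\cdots$.
This proves the following.
\begin{itemize}
\item[(D1)] If $r=2s+1$, the diagonal entries have degree at most $s$, and the lower left entry is monic of degree $s$.
\item[(D2)] If $r=2s+2$, the diagonal entries are monic of degree $s+1$, and the lower left entry is $(p_1+q_2+\dots+p_{r-1}+q_r)x^s+(\text{lower terms})$.
\end{itemize}

For a sequence $(h_i)$, put $H_i:=[h_i,0]$ and $M_i:=H_{i+n}\cdots H_{i+1}$.
We define a variety $Z\subset\bbA^n$ and matrices $\Phi_i$ as follows.

For odd $n$, put $\Phi_i:=M_i$, and let $Z$ consist of the sequences $z=(h_i)$ with $M_0(-1)=I$.

For even $n$, consider a sequence $z=(\alpha_i)$ such that $\alpha_i\alpha_{i+m}=-e\ne0$ is independent of $i$.
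Put $h_i:=\alpha_{i-1}+\alpha_{i+m}$ and $G_i:=[\alpha_i,-\alpha_{i+m}]$.
Direct multiplication gives
\[
G_iH_i=\begin{pmatrix}x-e+\alpha_{i-1}\alpha_i&\alpha_ix\\ \alpha_{i-1}&x\end{pmatrix}=H_{i+m}G_{i-1},\qquad G_iG_{i+m}=(x-e)I.
\]
Consequently
\begin{equation}\label{equation:half}
\Phi_i:=G_{i+m}H_{i+m}\cdots H_{i+1}=H_{i+n}\cdots H_{i+m+1}G_i,\qquad\Phi_i^2=(x-e)M_i.
\end{equation}
If $m$ is odd, then by (D2) the coefficient of $x^g$ in the lower left entry of $\Phi_i$ is
\begin{equation}\label{equation:sum}
h_{i+1}+h_{i+3}+\dots+h_{i+m}-\alpha_i=\sum_{j\equiv i\ (2)}\alpha_j.
\end{equation}
Let $Z$ consist of those sequences for which $e=-1$ if $m$ is even, and for which both sums \eqref{equation:sum} equal $1$ if $m$ is odd.

In all cases we have
\begin{equation}\label{equation:Phi}
H_i\Phi_{i-1}=\Phi_iH_i,\qquad\det\Phi_i=\nu,\qquad\Phi_i(0)=\begin{pmatrix}*&0\\ *&0\end{pmatrix}.
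\end{equation}

By a \emph{pair} $(\ba,Q)$ we mean a nonsingular parameter together with a regular point $Q\in J_\ba(K^s)$.
Its \emph{sequence} is $(h(Q+iT))_i$.

\begin{proposition}\label{proposition:pairs}
The points of $Z$ and the pairs are related as follows.
\begin{enumerate}
\item[(a)] For $z\in Z(K^s)$, the polynomial $\frac12\tr\Phi_0$ is the polynomial $A$ of a parameter $\ba$.
If $\ba$ is nonsingular, then $(h_i)$ is the sequence of a pair $(\ba,Q)$.
\item[(b)] Every pair arises in this way.
\item[(c)] A pair is determined by its sequence.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{equation:Phi}, the polynomial $A:=\frac12\tr\Phi_i$ is independent of $i$.
For odd $n$, every $\Phi_i(-1)$ is conjugate to $I$, so $A(-1)=1$.
Hence in all cases
\[
N_i:=(\Phi_i-AI)/B
\]
is a polynomial matrix of trace zero.
It satisfies $H_iN_{i-1}=N_iH_i$, and $N_i^2=fI$ with $f:=(A^2-\nu)/B^2$.
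By (D1), (D2), and \eqref{equation:sum}, its lower left entry $U_i$ is monic of degree $g$, and its upper left entry $V_i$ has degree at most $g$.
Comparing the second rows of $H_iN_{i-1}=N_iH_i$ and using \eqref{equation:Phi} at $x=0$, we obtain
\begin{equation}\label{equation:N}
N_i=\begin{pmatrix}V_i&xU_{i+1}\\U_i&-V_i\end{pmatrix}
\end{equation}
and
\begin{equation}\label{equation:UV}
f=V_i^2+xU_iU_{i+1},\qquad V_{i-1}+V_i=h_iU_i,\qquad V_i(0)=A(0).
\end{equation}

We check that $A$ has the required form.
For odd $n$ we have $\deg A\le g+1$, and $(x+1)^2\mid A^2+x^n$ gives $A'(-1)=-n/2$.
For even $n$, the matrix $\Phi_i(e)$ is nilpotent by \eqref{equation:half}, so $A(e)=0$.
If $m$ is even, then $\deg A\le g$.
If $m$ is odd, then $A=(x-e)(x^g+R)$ by (D2).
In this case the coefficient of $x^{2g+1}$ in $f$ is $2a_{g-1}-e$, and it equals $1$ by \eqref{equation:UV}.

Suppose that $\ba$ is nonsingular.
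Let $Q_i=[D_i-g\infty]$ be the point represented by $(U_i,V_i)$.
Since $V_i\equiv-V_{i+1}\pmod{U_{i+1}}$, the factorization of $f-V_i^2$ gives
\begin{equation}\label{equation:div}
\dv(y-V_i)=t+D_i+\overline{D}_{i+1}-(2g+1)\infty.
\end{equation}
Thus $Q_{i+1}=Q_i+T$, and $Q:=Q_0$ is regular.
Putting $x=0$ in \eqref{equation:UV}, we get $h_i=h(Q+iT)$.

(b) Let $(\ba,Q)$ be a pair with sequence $(h_i)$; note that $h_i\neq0$.
Represent $Q+iT$ by $(U_i,V_i)$.
As $U_i(0)\ne0$, there is a unique choice of $V_i$ with $\deg V_i\le g$ and $V_i(0)=y_0$.
Then $f-V_i^2=xU_iU^\ast$ with $U^\ast$ monic of degree $g$.
The computation \eqref{equation:div} shows that $(U^\ast,-V_i)$ represents $Q+(i+1)T$.
So $U^\ast=U_{i+1}$, and $V_i+V_{i+1}$ is a constant multiple of $U_{i+1}$.
Evaluating at $x=0$, we see that \eqref{equation:UV} holds.
Subtracting two consecutive expressions for $f$ gives
\[
h_i(V_{i-1}-V_i)=x(U_{i+1}-U_{i-1}).
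\]
Therefore the matrices \eqref{equation:N} satisfy $H_iN_{i-1}=N_iH_i$, and $N_i$ commutes with $M_i$.

The matrix $M_i$ is not scalar, because $M_i(0)$ has determinant $0$ and trace $\prod h_j\ne0$.
So its centralizer over $K^s(x)$ is spanned by $I$ and $N_i$.
The entries of $N_i$ have no common factor, as $N_i^2=fI$ and $f$ is separable.
Hence
\begin{equation}\label{equation:centralizer}
\text{the polynomial matrices commuting with $M_i$ form }K^s[x]\,I+K^s[x]\,N_i.
\end{equation}

Suppose that $n$ is even.
We construct the $\alpha_i$.
Since $Q$ is regular and $mT=[(e,0)-\infty]$, we have $U_i(e)\ne0$.
Put $b_i:=V_i(e)/U_i(e)$.
From \eqref{equation:UV} at $x=e$ we get $b_i\ne0$ and
\begin{equation}\label{equation:b}
V_{i-1}(e)/U_i(e)=-e/b_{i-1},\qquad h_i=b_i-e/b_{i-1}.
\end{equation}
The polynomial $V_i^\ast:=V_i-b_iU_i$ vanishes at $e$.
Repeat the computation \eqref{equation:div} with $V_i^\ast$ and $(e,0)$ in place of $V_i$ and $t$.
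It shows that $f-V_i^{\ast2}=(x-e)U_iU_{i+m}$, and that $V_i^\ast+V_{i+m}^\ast$ is a constant multiple of $U_{i+m}$.
This multiple vanishes at $e$, so $V_{i+m}^\ast=-V_i^\ast$.
As $V_i^\ast(0)=y_0(1-2b_i/h_i)$, these two identities become at $x=0$
\[
\frac{b_i}{h_i}\left(1-\frac{b_i}{h_i}\right)=\frac{-e}{h_ih_{i+m}},\qquad\frac{b_i}{h_i}+\frac{b_{i+m}}{h_{i+m}}=1.
\]
Hence $b_ib_{i+m}=-e$.
With $\alpha_i:=b_{i+m}$ we therefore have $\alpha_i\alpha_{i+m}=-e$ and $h_i=\alpha_{i-1}+\alpha_{i+m}$.
So $\Phi_i$ is defined, and \eqref{equation:half}--\eqref{equation:Phi} hold.

For either parity of $n$, the matrix $\Phi_i$ commutes with $M_i$.
By \eqref{equation:centralizer}, $\Phi_i=A_1I+B_1N_i$ with polynomials $A_1,B_1$.
By \eqref{equation:Phi}, the function $w_1:=A_1+B_1y$ has norm $\nu$.
Its value at $t$ is the upper left entry of $\Phi_i(0)$.
This is nonzero, since all factors of $\Phi_i(0)$ are lower triangular with nonzero upper left entry.
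Thus $w_1$ has the divisor \eqref{equation:divw}, and comparison of norms gives $w_1=\pm w$.

The sign is $+$, because (D1) makes $B_1U_i$ monic when $n$ is odd or $m$ is even, and (D2) makes $A_1$ monic when $m$ is odd.
So $\Phi_i=AI+BN_i$.
For odd $n$ this gives $M_0(-1)=I$, and for odd $m$ it shows that the sums \eqref{equation:sum} equal $1$.
Hence we have a point of $Z$, and it yields $(\ba,Q)$.

(c) The sequence determines $M_0$.
By \eqref{equation:centralizer}, $N_0$ is obtained from the trace-free part of $M_0$ by removing the common factor of the entries and making the lower left entry monic.
Now $N_0$ determines $f$, $y_0$, and $Q$, and hence $T$.
For even $n$, the point $mT$ determines $e$.
Finally $A$ is determined by $A^2=B^2f+\nu$ and $A(0)=y_0$.
\end{proof}

For a continuous homomorphism $\rho:G_K\to\cD_n$, put
\[
F_\rho:=\{\theta\in(K^s)^n\mid\sigma\theta_i=\theta_{\rho(\sigma)i}\text{ for all $\sigma$ and $i$}\}.
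\]
This $K$-algebra is the fixed set of a semilinear action of $G_K$.
By Galois descent it spans $(K^s)^n$, and since $K$ is infinite it is Zariski dense in $\bbA^n$.

\begin{lemma}\label{lemma:theta}
Let $z(\theta)$ be the sequence $(h_i)$ in \eqref{equation:odd} for odd $n$, and the sequence $(\alpha_i)$ in \eqref{equation:even} for even $n$.
Then $z$ maps $\Omega_0$ to $Z$, and it maps $F_\rho\cap\Omega_0$ onto $F_\rho\cap Z$.
\end{lemma}

\begin{proof}
The map $z$ commutes with the permutations of the indices by $\cD_n$.
For a reflection in \eqref{equation:odd}, replace $j$ by $n-1-j$ and note that $n-1$ factors change sign.
So $z$ maps $F_\rho\cap\Omega_0$ into $F_\rho$.

Let $n$ be odd.
The condition $M_0(-1)=I$ says that all solutions of
\begin{equation}\label{equation:recurrence}
v_{i+1}+v_{i-1}=h_iv_i
\end{equation}
have period $n$.
Given $\theta\in\Omega_0$, we can solve $\lambda_i\lambda_{i+1}(\theta_{i+1}-\theta_i)=1$ for a periodic sequence $(\lambda_i)$, because $n$ is odd.
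The vectors $v_i:=\lambda_i(\theta_i,1)$ have $\det(v_{i+1},v_i)=1$.
Hence they satisfy \eqref{equation:recurrence} with $h_i=\lambda_{i+1}\lambda_{i-1}(\theta_{i+1}-\theta_{i-1})$.
Writing $\lambda_{i+1}\lambda_{i+n-1}$ as an alternating product of the $\lambda_j\lambda_{j+1}$, we get \eqref{equation:odd}.
Thus $z(\theta)\in Z$.

Conversely, let $(h_i)\in F_\rho\cap Z$.
The solutions of \eqref{equation:recurrence} form a plane in $(K^s)^n$ which is stable under the semilinear action, and no coordinate vanishes identically on it.
So it has a basis $u,\lambda\in F_\rho$ with all $\lambda_i\ne0$.
Put $\theta_i:=u_i/\lambda_i$.
The Wronskian $\lambda_i\lambda_{i+1}(\theta_{i+1}-\theta_i)$ is a nonzero constant.
After scaling $u$ and $\lambda$ by one element of $K^s$, the computation above gives $z(\theta)=(h_i)$.

Let $n$ be even.
It is clear that $z(\theta)\in Z$.
Given $(\alpha_i)\in F_\rho\cap Z$, we have $e\in K$.
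Put $\beta_i:=\alpha_i$ for even $m$, and
\[
\beta_i:=(-e)^{(m-1)/2}\alpha_i\Big/\prod_{j\equiv i\ (2)}\alpha_j
\]
for odd $m$.
Then $(\beta_i)\in F_\rho$ and $\beta_i\beta_{i+m}=1$.
For a general $u\in F_\rho$, the elements $\theta_i:=u_i+\beta_iu_{i+m}$ are nonzero.
They satisfy $\theta\in F_\rho$ and $\theta_i/\theta_{i+m}=\beta_i$, so $z(\theta)=(\alpha_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main} (1) and (2)]
Choose $Q$ with $\psi(Q)=P$; it is defined over $K^s$ because $\psi$ is \'etale.
The action $Q'\mapsto\chi(\sigma)\sigma Q'$ preserves $\psi^{-1}(P)$.
Write
\begin{equation}\label{equation:rho}
\chi(\sigma)\sigma Q=Q+\xi(\sigma)T,\qquad\rho(\sigma)i:=\chi(\sigma)i+\xi(\sigma).
\end{equation}
Then $\rho:G_K\to\cD_n$ describes this action on the points $Q+iT$, and the fixed field of its kernel is $L_P$.
The Kummer sequence of $\psi$ over $k$ shows that $P\mapsto\xi|_{G_k}$ is an injective homomorphism
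\[
W_{\ba,d}\longrightarrow\mathrm{Hom}_{\mathrm{cont}}(G_k,\bbZ/n\bbZ).
\]
Two characters have the same kernel exactly when they generate the same subgroup.
This gives (2).

If $P$ is admissible, the roots $h_i=h(Q+iT)$ are distinct, and $\sigma h_i=h_{\rho(\sigma)i}$.
So the splitting field is $L_P$, and every $G_k$-orbit of roots has length $r$.
The root $h_i$ lies in $K$ exactly when $Q+iT\in J_{\ba,d}(K)$.
This gives (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:all} and Theorem~\ref{theorem:main} (3)]
Let $\ba$ be nonsingular over $K^s$.
For $j\ne0$ in $\bbZ/n\bbZ$, the rational function $h(Q+jT)-h(Q)$ on $J_\ba$ is nonzero, by Proposition~\ref{proposition:pairs}~(c) and Lemma~\ref{lemma:order}.
So there is a pair $(\ba,Q)$ whose sequence has distinct terms.
By Proposition~\ref{proposition:pairs}~(b) and Lemma~\ref{lemma:theta} over $K^s$, it comes from some $\theta\in\Omega$.
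Thus $\Omega\ne\emptyset$, and the morphism $\theta\mapsto\ba(\theta)$ from $\Omega$ to $\bbA^g$ is dominant.

For even $n$, let $\rho^\ast$ be the composite of $\rho$ with the automorphism of $\cD_n$ which fixes the rotations and sends $i\mapsto j-i$ to $i\mapsto j+m-1-i$.
The formula $h_i=\alpha_{i-1}+\alpha_{i+m}$ shows that $(\alpha_i)\in F_{\rho^\ast}$ implies $(h_i)\in F_\rho$.
For odd $n$, put $\rho^\ast:=\rho$.
In both cases $\rho\mapsto\rho^\ast$ permutes the embeddings $\Gal(L/K)\to\cD_n$.

Let $\rho$ be such an embedding, write $\rho(\sigma)i=\chi(\sigma)i+\xi(\sigma)$, and let $d$ correspond to $\chi$.
Take $\theta\in F_{\rho^\ast}\cap\Omega$.
By Lemma~\ref{lemma:theta} and Proposition~\ref{proposition:pairs}~(a), $(h_i(\theta))$ lies in $F_\rho$ and is the sequence of a pair $(\ba,Q)$ with $\ba=\ba(\theta)$.
For $\sigma\in G_K$, the pairs
\[
(\sigma\ba,\sigma Q)\qquad\text{and}\qquad\bigl(\ba,\chi(\sigma)(Q+\xi(\sigma)T)\bigr)
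\]
have the sequences $(\sigma h_i)$ and $(h_{\rho(\sigma)i})$.
These agree, so the pairs are equal by Proposition~\ref{proposition:pairs}~(c).
Therefore $\ba\in K^g$, and $P:=\psi(Q)$ is an admissible point of $J'_{\ba,d}(K)$.
It satisfies $\Bru_n(P;X)=\prod(X-h_i(\theta))$ and $L_P=L$.
As $F_{\rho^\ast}\cap\Omega$ is dense in $\Omega$, this proves Theorem~\ref{theorem:main}~(3) and one inclusion in Theorem~\ref{theorem:all}.

Conversely, let $P$ be admissible with $L_P=L$, and take $Q$ and $\rho$ as in \eqref{equation:rho}.
Let $z\in Z$ be the point constructed in the proof of Proposition~\ref{proposition:pairs}~(b).
We claim that $z\in F_{\rho^\ast}$.
For odd $n$ this has been shown above.
For even $n$, write $b(Q):=V_0(e)/U_0(e)$, so that $b_i=b(Q+iT)$.
The normalized representation of $-Q$ is $(U_0,V_{-1})$, by \eqref{equation:UV}.
Hence \eqref{equation:b} gives
\[
b(-Q)=-e/b_{-1}=b(Q+(m-1)T)
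\]
for every regular $Q$.
Together with \eqref{equation:rho}, this yields $\sigma b_i=b_{\rho^\ast(\sigma)i}$, and the claim follows.
By Lemma~\ref{lemma:theta}, $z=z(\theta)$ for some $\theta\in F_{\rho^\ast}\subset L^n$.
It lies in $\Omega$, since $\ba$ is nonsingular and $P$ is admissible.
\end{proof}

\section{Examples (elliptic cases)}

The genus is $1$ exactly for $n=4,5,6$.
In these cases $h(Q)=-2y_0/x(Q)$, so $P$ is admissible if and only if $2P\ne0$.

\begin{example}\label{example:quintic}
Let $n=5$ and write $a_0=(3-a)/2$.
Then
\[
f=x^3-ax^2+\tfrac14\bigl((a-1)x+a\bigr)^2,\qquad y_0=-a/2.
\]
This is the curve $y^2-(a-1)xy-ay=x^3-ax^2$ with its point $(0,0)$, after completing the square, and $h=a/x$.
By the computation in \cite[\S3]{KRS}, $\Bru_5(P;X)$ is Brumer's quintic, and $\phi^\ast$ is a quadratic twist of $\psi$.
A point which is nonzero in $W_{\ba,d}$ has $2P\neq0$, so it is admissible.
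Thus Theorem~\ref{theorem:main} contains Theorem~\ref{theorem:KRS}.
\end{example}

\begin{example}
For $n=4$, the curve is $y^2=(x+1)(x^2+a_0^2(x+1))$.
We have $h_0+h_2=h_1+h_3=2a_0$ and $\prod h_i=4a_0^2$.
Hence, for some $b\in K$,
\[
\Bru_4(P;X)=(X^2-2a_0X)^2+b(X^2-2a_0X)+4a_0^2.
\]
For $n=6$, the curve is $y^2=(x-e)\bigl((x-e)(x+a_0)^2-x^3\bigr)$ with $e=2a_0-1$.
Here $h_i=1-\alpha_{i+1}$.
The $\alpha_i$ of either parity are the roots of a cubic $X^3-X^2+c(X+e)$, and the two values of $c$ have product $-e$.
Hence, for some $b\in K$,
\[
\Bru_6(P;1-X)=(X^3-X^2)^2+b(X^3-X^2)(X+e)-e(X+e)^2.
\]
\end{example}

\section{Proof of Theorem~\ref{theorem:lower}}

The obstructions are local, so we first prescribe a completion.

\begin{lemma}\label{lemma:global}
Let $\ell$ be a prime, with $\ell$ or $n$ odd, and let $E/\bbQ_\ell$ be cyclic of degree $n$.
Let $k$ be a quadratic field in which $\ell=\mathfrak l\bar{\mathfrak l}$ splits.
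Then there is a $\cD_n$-extension $L/\bbQ$, cyclic over $k$, whose completion above $\mathfrak l$ is $E$.
\end{lemma}

\begin{proof}
By the Grunwald-Wang theorem \cite[Chapter X]{AT}, a character $G_k\to\bbZ/n\bbZ$ can be prescribed at finitely many primes, provided that $n$ is odd or none of them divides $2$.
Choose $\eta$ cutting out $E$ at $\mathfrak l$ and trivial at $\bar{\mathfrak l}$.
Fix $\iota\in G_\bbQ\setminus G_k$, and put $\xi(\sigma):=\eta(\sigma)-\eta(\iota\sigma\iota^{-1})$.
Then $\xi$ agrees with $\eta$ at $\mathfrak l$, so it is surjective.
Since $\xi(\iota\sigma\iota^{-1})=-\xi(\sigma)$ and $\xi(\iota^2)=0$, it extends to a surjection $G_\bbQ\to\cD_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:lower} (1)]
We must show that $\gamma(n)\ge2$ for $n\ge7$.
For odd $n$, take $\ell=2$, and let $E/\bbQ_2$ be unramified of degree $n$.
For even $n$, there are at least four invertible classes modulo $n$, so we can take a prime $\ell\nmid n$ with $\ell\not\equiv1,-1,m-1\pmod n$.
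Since $n$ and $\ell-1$ are even, there is a ramified cyclic extension $E/\bbQ_\ell$ of degree $n$.
In both cases
\[
\ell\nmid n,\qquad n\nmid\ell-1,\qquad n\nmid2(\ell+1).
\]

Suppose that the field of Lemma~\ref{lemma:global} comes from an elliptic curve.
Then we have an elliptic curve $Y/\bbQ_\ell$, a point $T\in Y(\bbQ_\ell)$ of order $n$, and a point $Q$ with $\psi(Q)$ rational and $E=\bbQ_\ell(Q)$.
Some Galois automorphism $\sigma$ satisfies $\sigma Q-Q=T$.

Additive reduction would give $n\le4$, and non-split multiplicative reduction would give $n\mid2(\ell+1)$.
If $Y$ is a Tate curve and $u$ represents $Q$, then the unit $\sigma u/u$ represents $T$.
Units inject into $Y$, so $\sigma u/u$ is a primitive $n$-th root of unity in $\bbQ_\ell$, contrary to $n\nmid\ell-1$.
Hence $Y$ has good reduction.
For odd $n$ this gives $n\le\#Y(\mathbb F_2)\le5$.
For even $n$ it makes $\bbQ_\ell(Q)$ unramified, because $\ell\nmid\deg\psi$.
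Both are contradictions.
\end{proof}

For higher dimensions we use wild ramification at $p$.
Formal groups are used to bound local torsion in~\cite{CX}.
The last step below rests on Edixhoven's study of tame Galois actions on N\'eron models~\cite{Edixhoven}; see also~\cite{HN}.
We write $\varphi$ for Euler's function.

\begin{proposition}\label{proposition:local}
Let $p\ge5$ be a prime, $Y/\bbQ_p$ an abelian variety of dimension $s$, and $\psi:Y\to Y'$ the quotient by a point $T\in Y(\bbQ_p)$ of order $p$.
Suppose that $\bbQ_p(\psi^{-1}(P))/\bbQ_p$ is ramified for some $P\in Y'(\bbQ_p)$.
Then there are positive integers $r,q$ such that
\[
\frac1p<\frac rq\le\frac1{p-1}\qquad\text{and}\qquad\varphi(q)\le2s.
\]
\end{proposition}

\begin{proof}
If $2s\ge p-1$, take $r=1$ and $q=p-1$.
So assume $2s<p-1$.
Let $F$ be the completion of the maximal unramified extension of $\bbQ_p$, with residue field $\kappa$ and valuation $v(p)=1$.
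Choose $Q$ above $P$.
Then $E:=F(Q)$ is cyclic of degree $p$ over $F$, and a generator $\sigma$ of its Galois group satisfies $\sigma Q-Q=T$.

Let $\ell$ be an odd prime which is a primitive root modulo $p$.
Then $p\nmid\#\mathrm{GL}_{2s}(\mathbb F_\ell)$.
Hence $F':=F(Y[\ell])$ has degree $N$ prime to $p$, and $F'=F(\pi)$ with $\pi^N=p$.
By Raynaud's criterion \cite[Expos\'e IX, 4.7]{SGA7}, $Y$ is semistable over $F'$.
Let $\mathcal Y$ be the identity component of its N\'eron model over $\cO_{F'}$.
For a point of the formal group of $\mathcal Y$, let $v(\cdot)$ be the least valuation of its coordinates.

\emph{Step 1: $T$ lies in the formal group, and $v(T)\ge1/p$.}
Put $E':=EF'$, and extend $\sigma$ trivially on $F'$.
As $E'/E$ is totally and tamely ramified of degree $N$, there is a uniformizer $\varpi$ of $E'$ with $\varpi^N\in E$.
Since $\sigma$ has order $p$, the element $\sigma\varpi/\varpi$ is a principal unit.
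Its $N$-th power is a principal unit of $E$, and $p\nmid N$.
Hence $\sigma\varpi/\varpi\equiv1$ modulo the ideal $\mathfrak a:=\{u\in\cO_{E'}\mid v(u)\ge1/p\}$.
Because $\cO_{E'}=\cO_{F'}[\varpi]$, it follows that
\begin{equation}\label{equation:wild}
\sigma\text{ acts trivially on }\cO_{E'}/\mathfrak a,\qquad\sigma u/u\equiv1\pmod{\mathfrak a}\quad(u\in E'^\times).
\end{equation}

We use Raynaud's uniformization \cite[\S1]{BL} in the following form.
There is an extension $\mathcal G$ of an abelian scheme by a torus $\mathcal S$ over $\cO_{F'}$, with the same $\pi$-adic completion as $\mathcal Y$.
The resulting identification $\mathcal G(\cO_{E'})=\mathcal Y(\cO_{E'})$ extends to a $\sigma$-equivariant surjection $\mathcal G(E')\to Y(E')$.
Here the torus and the period lattice are split, since $\kappa$ is algebraically closed.
As abelian schemes are proper, $\mathcal G(E')=\mathcal S(E')\,\mathcal G(\cO_{E'})$.
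Lift $Q$ to $\mathcal G(E')$ and apply \eqref{equation:wild} to its two factors.
We find that $T=\sigma Q-Q$ lies in $\mathcal Y(\cO_{E'})$ and vanishes modulo $\mathfrak a$.

\emph{Step 2: $1/p<v(T)\le1/(p-1)$.}
The coordinates of $T$ are fixed by $\sigma$, so $v(T)=j/N$ with an integer $j\ge1$.
In particular $v(T)\ne1/p$.
In a commutative formal group with coordinates $\mathbf x$, all terms of $[p](\mathbf x)-p\mathbf x$ have degree at least $2$, and those of degree less than $p$ are divisible by $p$.
If $v(T)>1/(p-1)$, this would give $v([p]T)=1+v(T)$, whereas $[p]T=0$.

\emph{Step 3: if $v(T)=r/q$ in lowest terms, then $\varphi(q)\le2s$.}
Let $\tau$ generate $\Gal(F'/F)$, so that $\zeta:=\tau\pi/\pi$ has order $N$ in $\kappa^\times$.
By the N\'eron mapping property, $\tau$ acts semilinearly on $\mathcal Y$.
It induces an automorphism $\bar\tau$ of the semiabelian variety $\mathcal Y_\kappa$ with $\bar\tau^N=1$.
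The $j$-th graded piece of the group of $\cO_{F'}$-points of the formal group is
\[
\mathrm{Lie}(\mathcal Y_\kappa)\otimes_\kappa\pi^j\cO_{F'}/\pi^{j+1}\cO_{F'},
\]
and $\tau$ acts on it diagonally.
The point $T$ is $F$-rational, so it gives a nonzero fixed vector there.
Hence $\bar\tau$ has the eigenvalue $\zeta^{-j}$, of order $q$, on the Lie algebra.

Let $\Psi$ be the quotient of $X^N-1$ by the $q$-th cyclotomic polynomial.
Since $X^N-1$ is separable over $\kappa$, we have $\Psi(\zeta^{-j})\ne0$, and so $\Psi(\bar\tau)\ne0$.
The image of $\Psi(\bar\tau)$ is a nonzero semiabelian variety of dimension at most $s$, on which $\bbZ[\zeta_q]$ acts.
Its rational $\ell$-adic Tate module has dimension at most $2s$.
This dimension is a positive multiple of $\varphi(q)$, because $\varphi(q)$ divides the dimension of the toric part and twice the dimension of the abelian part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:lower} (2)]
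Apply Lemma~\ref{lemma:global} to a ramified cyclic extension of $\bbQ_p$ of degree $p$.
Proposition~\ref{proposition:local} then gives
\[
2\gamma(p)\ge\varphi(q)\qquad\text{for some }q=rp-u\text{ with }1\le u\le r.
\]
Since $q\ge p-1$ and $\varphi(q)\gg q/\log\log q$, the first lower bound follows.

For the last assertion, let $z\to\infty$, and let $p$ be the least prime with $p\equiv-1$ modulo every prime up to $z$.
By Linnik's theorem \cite[Chapter 18]{IK}, $p$ is bounded by a fixed power of the modulus, so $\log p\ll z$.
If $q>p^2$, then $\varphi(q)\ge p$ for large $z$.
Otherwise $q$ has $O(z/\log z)$ prime factors greater than $z$, and these contribute a factor $1-o(1)$ to $\varphi(q)/q$.
Every other prime factor of $q$ divides $r+u\le2r$.
Therefore
\[
\varphi(q)\ge(1-o(1))\,r(p-1)\,\frac{\varphi(r+u)}{r+u}\ge(1-o(1))\,\frac{p-1}2.
\]
In both cases $\gamma(p)\ge(\frac12-o(1))g_p$.
\end{proof}

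\section{Examples (septic case)}

Let $H$ be the Hilbert class field of $k=\bbQ(\sqrt{-71})$.
The class number is $7$, and $H/\bbQ$ is a $\cD_7$-extension.
The prime $2$ splits in $k$, and its factors are not principal, because $u^2+uv+18v^2=2$ has no integral solution.
So the completions of $H$ above $2$ are unramified of degree $7$ over $\bbQ_2$.
By the proof of Theorem~\ref{theorem:lower}~(1), $H$ comes from no elliptic curve.

The septic polynomial of~\cite{KRS} is $N_a(X)-bD_a(X)$.
Here $N_a(x)/D_a(x)$ is the map on $x$-coordinates of the isogeny $\psi$ with kernel $\langle(0,0)\rangle$ on
\[
\mathcal C_a:\ y^2+(a^2+a-1)xy+a^3(a-1)y=x^3+a(a-1)x^2.
\]

\begin{corollary}\label{corollary:septic}
There are no $a,b\in\bbQ$ for which $N_a(X)-bD_a(X)$ has the splitting field $H$.
In particular, this polynomial is not generic for $\cD_7$ over $\bbQ$.
\end{corollary}

\begin{proof}
For $a=0,1$ the polynomial is $X^6(X-b)$.
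For other $a\in\bbQ$, the discriminant $a^7(1-a)^7(a^3+5a^2-8a+1)$ of $\mathcal C_a$ is nonzero.
Take a point $P$ on the quotient curve with $x(P)=b$, and put $k':=\bbQ(P)$.
The splitting field lies in $k'(\psi^{-1}(P))$, which has degree at most $7$ over $k'$, and $[k':\bbQ]\le2$.
If the splitting field were $H$, we would have $k'=k$, and $H$ would come from $\mathcal C_a$.
\end{proof}

\begin{example}
By Theorem~\ref{theorem:main}, the field $H$ does come from a curve of genus $2$.
To find one, we use Weber's polynomial $X^7-2X^6-X^5+X^4+X^3+X^2-X-1$ for $H$, and order its roots dihedrally:
\[
\begin{gathered}
\theta_0\approx2.1306,\qquad\theta_{\pm1}\approx0.9597\pm0.3492\sqrt{-1},\\
\theta_{\pm2}\approx-0.7561\mp0.0737\sqrt{-1},\qquad\theta_{\pm3}\approx-0.2689\pm0.8411\sqrt{-1}.
\end{gathered}
\]
Formula \eqref{equation:odd} gives $2A=-(8x^3+12x^2+7x+1)$, that is, $\ba=(2,-4)$.
The curve is
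\[
4y^2=4x^5+56x^4+76x^3+48x^2+12x+1,\qquad t=(0,-\tfrac12),
\]
and
\[
\Bru_7(P;X)=X^7+8X^6+\frac{3907X^5+5886X^4+5660X^3+2687X^2}{71}+11X+1.
\]
These coefficients were recognized from numerical values; no proof in this paper depends on them.
\end{example}

We end with two remarks on the scope of the results.

\begin{remark}
The exact value of $\gamma(n)$ remains open in general, for instance for $n=9$ and for primes $n\ge11$.
For composite $n$ the genus $g_n$ need not be minimal.
Taking products of abelian varieties gives $\gamma(n_1n_2)\le\gamma(n_1)+\gamma(n_2)$ for coprime $n_1,n_2\ge4$.
For example, $\gamma(20)=2$.
\end{remark}

\begin{remark}
For $g\ge2$, the point $\pm P$ varies on a Kummer variety, so its coordinates are not independent parameters.
Theorem~\ref{theorem:main} asserts that the family contains every $\cD_n$-extension.
It does not assert that $\Bru_n$ is a generic polynomial over a rational function field in the sense of~\cite{JLY}.
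\end{remark}

\end{document}
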